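\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Chemotaxis with critical flux limitation]{Sharp concentration rates and nonradial boundedness in chemotaxis systems with critical flux limitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B40; 35B33; 35B44; 35B53; 92C17}
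\keywords{Chemotaxis; flux limitation; critical mass; blow-up rate; Liouville theorem}

\begin{abstract}
We study the system
\[
u_t=\Delta u-\nabla\cdot(u|\nabla v|^{\alpha-2}\nabla v),\qquad 0=\Delta v+u,\qquad \alpha=\tfrac{N}{N-1},
\]
in dimensions $N\geq3$, with no flux of $u$ and with $v=0$ on the boundary. Mao, Wang and Yan (2025) identified the critical mass $m_c$ for radial solutions in the unit ball. We determine how these solutions concentrate. Above $m_c$, each of them collapses exactly the mass $m_c$, with a stationary profile and with $\|u\|_\infty\sim C(T-t)^{1-N}$. At $m_c$, each of them satisfies $\|u\|_\infty\sim C\e^{(N-1)j^2t}$, where $j$ is the first positive zero of the Bessel function $J_{-\alpha/2}$. We also remove the symmetry assumption from the boundedness result, at the price of a factor in the mass: in any smooth bounded domain all solutions of mass less than $\theta_Nm_c$ are bounded, where $\theta_N>1/\e$ and $\theta_N\to1$ as $N\to\infty$.
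\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the flux-limited chemotaxis problem
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(ub),\quad b:=|\nabla v|^{\alpha-2}\nabla v, & x\in\Omega,\ t>0,\\
0=\Delta v+u, & x\in\Omega,\ t>0,\\
(\nabla u-ub)\cdot n=v=0, & x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0, & x\in\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^N$ with outer normal $n$. Here $u$ is a cell density, $v$ is a signal concentration, and $\alpha=\frac N{N-1}$. For this exponent the scaling $u\mapsto\lambda^Nu(\lambda x,\lambda^2t)$ preserves both the equations and the mass.

For $N=2$, \eqref{sys} is the Smoluchowski--Poisson equation, whose critical mass is $8\pi$, with or without symmetry \cite{BKLN,Suz}. Its concentration rates are known. At mass $8\pi$, radial solutions in a disk grow like $\exp(c\sqrt t)$, as shown by Kavallaris and Souplet \cite{KS}. For larger masses, a type~II blow-up was constructed by Herrero and Vel\'azquez \cite{HV} and refined in \cite{RS,CGMN}. Mizoguchi \cite{Miz} proved that it is the only radial blow-up in the plane. The resulting planar classification is presented in \cite{BC}.

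For $N\geq3$, the exponent $\frac N{N-1}$ separates boundedness from blow-up in closely related models \cite{NT,Tel,Win}, and Winkler \cite{Win} raised the possibility of a critical mass at this exponent. Kohatsu and Senba \cite{KoS} found the steady states
\[
X_\lambda(x)=\frac{NA\lambda^N}{(1+|\lambda x|^\alpha)^N},\qquad \lambda>0,\qquad A:=\Big(\frac{N^2}{N-1}\Big)^{N-1},
\]
in $\R^N$. All of them have mass $m_c:=\omega_NA$, where $\omega_N=|\mathbb S^{N-1}|$. Mao, Wang and Yan \cite[Theorem~1.1]{MWY} then proved the following trichotomy for radial data of mass $m$ in the unit ball $B_1$:
\begin{itemize}
\item if $m>m_c$, blow-up occurs at a time $T\leq\frac1{2N}\big((m/m_c)^{1/(N-1)}-1\big)^{-1}$;
\item if $m=m_c$, the solution is global and $u(\cdot,t)\rightharpoonup m_c\delta_0$ as $t\to\infty$;
\item if $m<m_c$, the solution is global and bounded, and it converges uniformly to the $X_\lambda$ with $\int_{B_1}X_\lambda=m$.
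\end{itemize}
To our knowledge, for $N\geq3$ there is no earlier result on rates, profiles or quantization of the collapsing mass, and no explicit mass condition for nonradial data.

\subsection*{Main results and ideas}

From now on $N\geq3$, and
\[
\beta:=\alpha-1=\frac1{N-1},\qquad \nu:=2-\alpha=\frac{N-2}{N-1},\qquad \mu:=j^2,
\]
where $j$ is the first positive zero of $J_{-\alpha/2}$. For instance, $j\approx1.0585$ when $N=3$. The first theorem sharpens each part of the trichotomy.

\begin{theorem}\label{thm:radial}
Let $\Omega=B_1$, and let $u_0\in C^0(\overline\Omega)$ be nonnegative and radial with mass $m>0$. Let $T$ be the maximal existence time of the radial solution of \eqref{sys}.
\begin{enumerate}
\item If $m>m_c$, there is $\kappa>0$ such that, with $\lambda(t)=(\kappa(T-t))^{-1/\alpha}$,
\begin{equation}\label{profile}
\|u(\cdot,t)-X_{\lambda(t)}\|_{L^\infty(\Omega)}=o\big(\lambda(t)^N\big)\quad\text{as }t\to T.
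\end{equation}
In particular $(T-t)^{N-1}\|u(\cdot,t)\|_\infty\to NA\kappa^{1-N}$. Moreover $u(\cdot,t)\rightharpoonup m_c\delta_0+u^\star$ as measures, where $u^\star\in L^1(\Omega)$ and
\[
|x|^{N-\nu}u^\star(x)\to\tfrac12(N-1)A\kappa\quad\text{as }x\to0.
\]
\item If $m=m_c$, there is $\kappa>0$ such that \eqref{profile} holds with $T=\infty$ and $\lambda(t)=(\kappa\e^{-\mu t})^{-1/\alpha}$. In particular $\e^{-(N-1)\mu t}\|u(\cdot,t)\|_\infty\to NA\kappa^{1-N}$.
\item If $m<m_c$ and $\int_\Omega X_\lambda=m$, then $\|u(\cdot,t)-X_\lambda\|_\infty\leq C\e^{-\mu t}$.
\item There is $C_N>0$, depending only on $N$, such that
\[
T\leq\frac1\mu\log\Big(1+\frac{C_Nm}{m-m_c}\Big)\quad\text{whenever }m>m_c.
\]
If $u_0$ is constant and $m_c<m\leq2m_c$, then $T\geq\frac1\mu\log\frac1{m-m_c}-C_N$.
\end{enumerate}
\end{theorem}

Thus every radial blow-up is of type~II, and the concentration laws carry none of the corrections familiar from $N=2$. Part (4) replaces the bound $O(1/(m-m_c))$ of \cite{MWY} by one that is sharp up to an additive constant as $m\downarrow m_c$.

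The second theorem needs no symmetry. Let $\Gamma$ be the Newtonian kernel. By an \emph{ancient solution} we mean a bounded continuous $u\geq0$ on $\R^N\times(-\infty,0]$ that solves the first equation of \eqref{sys} in distributions with $v=\Gamma*u$, and whose \emph{mass} $\sup_t\int u(\cdot,t)$ is finite. Let $m_\sharp$ be the infimum of the masses of nonzero ancient solutions. Since $X_1$ is one of them, $m_\sharp\leq m_c$.

\begin{theorem}\label{thm:nonradial}
Let $\Omega\subset\R^N$ be any smooth bounded domain, and let $u_0\in C^0(\overline\Omega)$ be nonnegative with $\int_\Omega u_0<m_\sharp$. Then \eqref{sys} has a global solution, and every maximal solution is global and bounded. Moreover,
\begin{equation}\label{msharp}
m_\sharp\geq\omega_NN^{N-1}=\Big(1-\frac1N\Big)^{N-1}m_c>\frac{m_c}{\e},\qquad \lim_{N\to\infty}\frac{m_\sharp}{m_c}=1.
\end{equation}
\end{theorem}

\begin{remark}
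In a ball the threshold cannot exceed $m_c$, so Theorem~\ref{thm:nonradial} is asymptotically optimal in the dimension. The best possible statement would be $m_\sharp=m_c$ for each $N\geq3$. We have not been able to prove or disprove it. The theorem reduces boundedness below $m_c$, in all domains at once, to this Liouville property in $\R^N$.
\end{remark}

For Theorem~\ref{thm:radial} we use the accumulated density $M$, as in \cite{JL,BKLN,KS,MWY}. The main observation is that two quantities built from $M$ solve linear equations without zero order terms. One is the defect $Y$ in the first integral of the stationary equation. The other is the parameter $Q$ of the steady state whose graph passes through $(r,M(r,t))$. Outside the bubble, $Q$ nearly solves the radial heat equation in dimension $\nu\in(0,1)$, and $Q(0,t)$ plays the role of $\lambda(t)^{-\alpha}$. This explains both rates. We also use Sturm's intersection argument (see \cite{Ang}), backward self-similar rescaling in the spirit of \cite{Suz}, and Kaplan's eigenfunction method \cite{Kap}.

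For Theorem~\ref{thm:nonradial} we know of no free energy. We bound $m_\sharp$ from below by combining a Hardy inequality for superharmonic functions with Talenti's comparison theorem \cite{Tal}. A rescaling argument of the type in \cite{PQS} then gives interior bounds, and a barrier for the mass in a boundary layer finishes the proof.

Section~\ref{sec:local} collects preliminaries, and Section~\ref{sec:steady} introduces $Q$. Theorem~\ref{thm:radial}(1) is proved in Section~\ref{sec:finite}, and parts (2)--(4) in Section~\ref{sec:infinite}. Section~\ref{sec:global} contains the proof of Theorem~\ref{thm:nonradial}.

\section{Local existence and accumulated densities}\label{sec:local}

A \emph{solution} on $[0,T)$ is a nonnegative $u\in C^0(\overline\Omega\times[0,T))\cap L^2_{\rm loc}([0,T);H^1(\Omega))$ satisfying \eqref{sys} weakly. Its mass is constant in time. We use the standard linear theory \cite{Lie} freely: maximum principles, $W^{2,1}_q$ and Schauder estimates, and the local boundedness, H\"older and Harnack estimates for equations with bounded drift. The letters $c,C$ denote positive constants that may depend on the solution.

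Let $G$ be the Dirichlet Green function of $\Omega$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. By \cite[Theorem~3.3]{GW},
\begin{equation}\label{green}
|\nabla_xG(x,y)|\leq C|x-y|^{1-N}\min\big\{1,\,d(y)/|x-y|\big\}.
\end{equation}
Hence $\|b\|_\infty\leq C\|u\|_1^{\beta/N}\|u\|_\infty^{1/N}$. Freezing $b$ and applying Schauder's fixed point theorem in $C^0$ gives a solution on a time interval whose length depends only on $\Omega$ and $\|u_0\|_\infty$. So a bounded maximal solution is global. We do not need uniqueness for nonradial data.

From here through Section~\ref{sec:infinite}, $\Omega=B_1$ and $u$ is radial. Put
\[
M(r,t)=\int_0^ru(\rho,t)\rho^{N-1}\dd\rho,\qquad \bar m=M(1,t)=m/\omega_N.
\]
Besides the trichotomy, we take the following from \cite[Proposition~2.1, Lemmas~2.2, 5.2 and~6.2]{MWY}.

\begin{proposition}\label{prop:MWY}
For $0<t<T$ the radial solution is positive in $\overline\Omega$ and classical for $x\neq0$, and
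\begin{equation}\label{eqM}
M_t=M_{rr}+\frac{M^\beta-N+1}{r}M_r .
\end{equation}
Accumulated densities that are ordered at $t=0$ remain ordered. If $T<\infty$, then as $t\to T$ the function $M(\cdot,t)$ converges in $C^2_{\rm loc}((0,1])$ to a limit $M(\cdot,T)\geq A$.
\end{proposition}

By parabolic regularity $M$ is smooth for $r\in(0,1]$ and $t>0$, up to $t=T$ when $T<\infty$. Note that $A^\beta=N\alpha=N+\alpha$. Define
\[
Y:=rM_r-NM+\frac{M^\alpha}{\alpha},\qquad E:=M^\beta-A^\beta,\qquad \cL:=\partial_t-\partial_r^2-\frac{\beta+E}{r}\partial_r .
\]
We have $|E|\leq C|M-A|$, and $Y=O(r^N)$ locally uniformly in $t\in[0,T)$.

\begin{lemma}\label{lem:Y}
We have
\begin{gather}
Y_r=rM_t,\qquad \cL Y=0,\qquad Y(0,t)=Y_r(1,t)=0,\label{eqY}\\
Y\geq rM_r+\alpha(M-A).\label{convex}
\end{gather}
The function $Y$ is bounded. For $0<t_0\leq t<T$,
\begin{equation}\label{grad}
r|Y_r(r,t)|\leq C\sup\big\{|Y(\rho,t')|:\ r/2\leq\rho\leq\min(2r,1),\ t-t_0r^2/2\leq t'\leq t\big\}.
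\end{equation}
\end{lemma}

\begin{proof}
The identity $Y_r=rM_t$ is \eqref{eqM}. It gives $Y_r(1,t)=0$ and
\[
Y_t=r(Y_r/r)_r+(M^\beta-N)Y_r/r,
\]
which is $\cL Y=0$. The convex function $z^\alpha/\alpha-Nz$ vanishes at $A$ with slope $\alpha$, whence \eqref{convex}. Boundedness follows from the maximum principle. Since $E$ is bounded, \eqref{grad} is the $W^{2,1}_q$ estimate at scale $r$.
\end{proof}

\section{Steady states as coordinates}\label{sec:steady}

The accumulated density of $X_\lambda$ is $Ar^N(r^\alpha+\lambda^{-\alpha})^{1-N}$. We therefore define $Q$ by
\begin{equation}\label{defQ}
M=Ar^N(r^\alpha+Q)^{1-N},\qquad\text{that is,}\qquad Q=r^\alpha\big((A/M)^\beta-1\big).
\end{equation}
For $0<t<T$ it extends continuously to $r=0$, with $Q(0,t)=(NA/u(0,t))^\beta>0$. Differentiation gives
\begin{equation}\label{Qr}
Q_r=-\alpha^2r^\beta M^{-\alpha}Y,\qquad Q_t=-\alpha^2r^\beta M^{-\alpha}Y_r .
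\end{equation}
Thus $M^\alpha r^{-\beta}Q_t=(M^\alpha r^{-\beta}Q_r)_r$, that is,
\begin{equation}\label{eqQ}
Q_t=Q_{rr}+\frac{\alpha\theta-\beta}{r}Q_r,\qquad\theta:=\frac{rM_r}{M}\geq0 .
\end{equation}
On a compact subinterval of $(0,T)$ we have $\alpha\theta-\beta\to N+1$ uniformly as $r\to0$. So $\e^{\Lambda t}/r$ is a strict supersolution of \eqref{eqQ} there for large $\Lambda$. Consequently the maximum principle for bounded functions needs no boundary condition at $r=0$.

\begin{lemma}\label{lem:sturm}
Let $m\geq m_c$ and $t_0\in(0,T)$. There is $c_0>0$ with the following property for $t_0<t<T$, and also for $t=T$ if $T<\infty$. If $r_1\in(0,1]$ and $Q(r_1,t)<c_0$, then $Y(\cdot,t)>0$ on $[r_1,1]$, so that $Q(\cdot,t)$ decreases there.
\end{lemma}

\begin{proof}
The value $q:=Q(1,t)\leq0$ is independent of $t$, and $Q\geq q$. Where $Q(\cdot,t_0)\leq0$ we have $M\geq A$, hence $Q_r<0$ by \eqref{convex} and \eqref{Qr}. By compactness there is $c_0\in(0,Q(0,t_0))$ such that $Q_r(\cdot,t_0)<0$ on $\{Q(\cdot,t_0)\leq c_0\}$.

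Suppose that $r_1<r_2$, $t_0<t_1<T$ and $Q(r_1,t_1)<k<Q(r_2,t_1)$ for some $k<c_0$. Then $k>q$. Follow the bottom of the rectangle $(0,1]\times[t_0,t_1]$ from left to right, and then go up its right side. Along this curve $Q-k$ is first positive and then negative. By the maximum principle, the component of $\{Q<k\}$ containing $(r_1,t_1)$ and the component of $\{Q>k\}$ containing $(r_2,t_1)$ both meet the curve. This produces two disjoint paths in the rectangle whose endpoints interlace on its boundary, which is impossible.

Hence $Q(\cdot,t)$ is nonincreasing on $[r_1,1]$ whenever $Q(r_1,t)<c_0$, and $Y\geq0$ on the open set $\{Q<c_0\}$. Both facts extend to $t=T<\infty$ by continuity. Finally $Y(1,t)>0$ by \eqref{convex}; for $t=T<\infty$ use $\bar m>A$. The strong maximum principle now gives $Y(\cdot,t)>0$ on $[r_1,1]$.
\end{proof}

For $m\geq m_c$ define the radius $\ell(t)$ of the bubble by $M(\ell(t),t)=2^{1-N}A$. By \eqref{defQ} and \eqref{Qr},
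\begin{equation}\label{ell}
Q(\ell(t),t)=\ell(t)^\alpha,\qquad |Q_r(r,t)|\leq Cr^\beta|Y(r,t)|\quad\text{for }r\geq\ell(t).
\end{equation}

\begin{lemma}\label{lem:profile}
Let $m\geq m_c$. Assume that $|Y|\leq Cr^\nu$ and that $\ell(t)\to0$ as $t\to T$. Assume also that, for $t$ close to $T$, $\ell(t')\geq\ell(t)/2$ whenever $t-\ell(t)^2\leq t'\leq t$. Then \eqref{profile} holds for every $\lambda(t)$ with $\lambda(t)\ell(t)\to1$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(t)$. The function $Z(y)=M(\ell y,t)$ satisfies
\[
yZ'=NZ-Z^\alpha/\alpha+O((\ell y)^\nu),\qquad Z(1)=2^{1-N}A.
\]
By continuous dependence for this ODE, $Z\to Ay^N(1+y^\alpha)^{1-N}$ in $C^1_{\rm loc}((0,\infty))$. So $\ell^Nu(\ell x,t)\to X_1(x)$ locally uniformly for $x\neq0$. Large $|x|$ is controlled by $r^Nu=rM_r\leq C$.

It remains to prove equicontinuity near $x=0$. For $t$ close to $T$ we have $\ell^\alpha<c_0$, so Lemma~\ref{lem:sturm} gives $Q\geq\ell^\alpha$ for $r\leq\ell$. Hence $|b|=M^\beta/r\leq C/\ell$ for all $r$. By the assumption on $\ell$, the functions $\ell^Nu(\ell x,t+\ell^2s)$ have uniformly bounded drift and mass for $-1\leq s\leq0$. The local boundedness and H\"older estimates give the claim.
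\end{proof}

\section{Finite-time blow-up}\label{sec:finite}

In this section $m>m_c$ and $\tau:=T-t$. We fix $t_0\in(0,T)$ and consider $t\geq t_0$. The goal is to show that $Y$ behaves like a positive multiple of $r^\nu$ near $(0,T)$. We begin with quantization.

\begin{lemma}\label{lem:quant}
We have $M(0+,T)=A$.
\end{lemma}

\begin{proof}
Let $m_0=M(0+,T)\geq A$ and $M_\delta(y,s)=M(\delta y,T+\delta^2s)$. Along a sequence $\delta\to0$, the functions $M_\delta$ and $\partial_yM_\delta$ converge locally uniformly on $(0,\infty)\times(-\infty,0]$. The limit $\overline M$ is a strong solution of \eqref{eqM} with $\overline M(\cdot,0)\equiv m_0$.

Lemma~\ref{lem:Y} gives $|M_t|\leq Cr^{-2}$, so $\overline M\leq m_0+C|s|y^{-2}$. Since $\overline M$ is nondecreasing in $y$, we get $\overline M\leq m_0$. The strong maximum principle yields $\overline M\equiv m_0$. By \eqref{eqY},
\[
\int_0^1\big(M_\delta(y,0)-M_\delta(y,-1)\big)y\dd y=\int_{-1}^0Y(\delta,T+\delta^2s)\dd s .
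\]
In the limit this reads $0=m_0^\alpha/\alpha-Nm_0$, so $m_0=A$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $|Y|+r|Y_r|\leq Cr^\nu$ and $-C\tau r^{-\alpha}\leq M-A\leq Cr^\nu$.
\end{lemma}

\begin{proof}
We use
\begin{equation}\label{power}
\cL r^\gamma=\gamma(\nu-\gamma-E)r^{\gamma-2}.
\end{equation}
By Lemma~\ref{lem:quant} and the monotonicity of $M$ in $r$, we have $E\leq\nu/2$ on some rectangle $(0,r_0]\times[t_1,T)$. There $r^{\nu/2}$ is a supersolution, so $|Y|\leq Cr^{\nu/2}$. By \eqref{convex}, $E\leq Cr^{\nu/2}$. Then \eqref{power} shows that $r^\nu-r^{5\nu/4}$ is a supersolution for small $r$. Hence $|Y|\leq Cr^\nu$.

Now \eqref{grad} bounds $Y_r$, and \eqref{convex} gives $M-A\leq Cr^\nu$. Finally $|M_t|\leq Cr^{\nu-2}=Cr^{-\alpha}$ and $M(\cdot,T)\geq A$ give the lower bound.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $Y(r,T)\geq cr^\nu$ for small $r$.
\end{lemma}

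\begin{proof}
Since $\alpha<2$, we can fix $\sigma\in(\nu/2,\nu/\alpha)$ and $0<\eps<\min\{2\sigma-\nu,\ \nu/\sigma-\alpha\}$. Put
\[
\uY=r^\nu+r^{\nu+\eps}-h,\qquad h=\tau(\tau+r^2)^{\sigma-1}.
\]
Where $\uY\geq0$ we have $h\leq2r^\nu$. Distinguishing $\tau\geq r^2$ from $\tau\leq r^2$, we find $\tau\leq Cr^{\nu/\sigma}$ there. By Lemma~\ref{lem:upper}, $M-A$ and $E$ are then bounded below by $-Cr^{\nu/\sigma-\alpha}$. Also $|\cL h|\leq C(\tau+r^2)^{\sigma-1}\leq Cr^{2\sigma-2}$. Therefore, by \eqref{power},
\[
\cL\uY\leq r^{\nu-2}\big(-\eps\nu r^\eps+Cr^{\nu/\sigma-\alpha}+Cr^{2\sigma-\nu}\big)<0
\quad\text{on }D:=\{\uY\geq0,\ 0<r\leq r_0\},
\]
provided $r_0$ is small. After decreasing $r_0$, we also have $t>t_0$ and $Q<c_0$ on $D$. So $Y>0$ on $D$ by Lemma~\ref{lem:sturm}.

Choose $c$ with $Y\geq c\uY$ on the compact set $D\cap\{r=r_0\}$. On the rest of the parabolic boundary of $D$ we have $\uY=0$. For $t'<T$ the set $D\cap\{t\leq t'\}$ stays away from $r=0$, so the maximum principle gives $Y\geq c\uY$ there. Let $t'\to T$.
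\end{proof}

\begin{lemma}\label{lem:limit}
There is $K>0$ such that, for every $\Lambda>0$,
\[
r^{-\nu}Y\to K\quad\text{and}\quad r^\alpha M_t\to\nu K\qquad\text{as }r\to0\text{ with }0\leq\tau\leq\Lambda r^2 .
\]
\end{lemma}

\begin{proof}
Let $\chi(r)$ be a smooth cutoff that equals $1$ for $r\leq\frac12$ and $0$ for $r\geq\frac34$. The function $P=\chi r^{-\nu}Y$ is bounded and solves
\[
P_t-P_{rr}-\frac{1+\nu}{r}P_r=R\quad\text{for }r>0,\qquad |R|\leq C\big(r^{\nu-2}+\tau^{\nu/2}r^{-2-\alpha\nu/2}\big).
\]
Indeed, $R$ is the sum of $\chi Er^{-\nu-1}Y_r$ and bounded terms, and $|E|\leq Cr^\nu+C\min\{1,\tau r^{-\alpha}\}$ by Lemma~\ref{lem:upper}. For $t$ away from $T$, $R$ is bounded by \eqref{grad}.

Let $S_s$ be the Bessel heat semigroup of dimension $2+\nu$ (see \cite[Chapter~XI]{RY}). Its kernel with respect to $\rho^{1+\nu}\dd\rho$ is
\[
\frac{(r\rho)^{-\nu/2}}{2s}\,\e^{-\frac{r^2+\rho^2}{4s}}I_{\nu/2}\Big(\frac{r\rho}{2s}\Big)\leq Cs^{-\frac12}(s+r\rho)^{-\frac{1+\nu}2}\e^{-\frac{(r-\rho)^2}{4s}} .
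\]
Hence $S_s[\rho^{-\gamma}](r)\leq C(s+r^2)^{-\gamma/2}$ for $0\leq\gamma<2+\nu$. Also, for bounded $g$, the function $S_sg(r)$ is continuous in $s>0$, $r\geq0$. The dimension exceeds $2$, so bounded solutions are unique without a condition at $r=0$, and Duhamel's formula applies.

If $\tau\leq\Lambda r^2$ and $t'<s<t$, then $t-s+r^2\geq c_\Lambda(T-s)$. Since $2+\alpha\nu/2<2+\nu$ and $\frac\nu2-\frac{\alpha\nu}4=\frac{\nu^2}4$, we obtain
\[
\big|P(r,t)-S_{t-t'}[P(\cdot,t')](r)\big|\leq C_\Lambda\int_{t'}^T\big((T-s)^{\frac\nu2-1}+(T-s)^{\frac{\nu^2}4-1}\big)\dd s .
\]
For fixed $t'$ the semigroup term converges as $(r,t)\to(0,T)$. The right side tends to $0$ as $t'\to T$. So $P$ has a limit $K$ in each region $\tau\leq\Lambda r^2$. The regions are nested, so $K$ is independent of $\Lambda$, and $K>0$ by Lemma~\ref{lem:lower}.

Thus $\delta^{-\nu}Y(\delta y,T+\delta^2s)\to Ky^\nu$ locally uniformly on $(0,\infty)\times(-\infty,0]$. By parabolic estimates the $y$-derivatives converge too. As $M_t=Y_r/r$, this gives the second limit.
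\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}(1)]
Set $\kappa=\beta\nu K/A$. Fix $\eta\in(0,1)$ and take $r=\eta\sqrt\tau$. Lemmas~\ref{lem:upper} and~\ref{lem:limit} give, as $t\to T$,
\[
A-M(r,t)=\int_t^TM_t(r,t')\dd t'+O(r^\nu)=(\nu K+o(1))\tau r^{-\alpha}+O(r^\nu)\to0 .
\]
In particular $\ell(t)<r$. By \eqref{defQ}, $Q(r,t)=(\kappa+o(1))\tau+O(r^2)$. By \eqref{ell}, $|Q(r,t)-\ell(t)^\alpha|\leq Cr^2=C\eta^2\tau$. Since $\eta$ is arbitrary, $\ell(t)^\alpha/\tau\to\kappa$. Lemma~\ref{lem:profile} now yields \eqref{profile}.

By Lemma~\ref{lem:quant}, $u(\cdot,t)\rightharpoonup m_c\delta_0+u^\star$ with $u^\star=r^{1-N}M_r(r,T)$. The function $g=M(\cdot,T)-A=O(r^\nu)$ satisfies
\[
rg'+\alpha g=Y(r,T)+O(g^2)=(K+o(1))r^\nu .
\]
Since $\alpha+\nu=2$, integration gives $g\sim\frac K2r^\nu$. Hence $r^Nu^\star=rg'\sim\frac{\nu K}2r^\nu=\frac12(N-1)A\kappa\,r^\nu$.
\end{proof}

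\section{Infinite-time collapse, stability and life span}\label{sec:infinite}

The remaining radial statements are governed by the regular Sturm--Liouville problem
\[
-(r^\beta\psi')'=\zeta r^\beta\psi\quad\text{in }(0,1),\qquad\psi(0)=\psi'(1)=0 .
\]
Its eigenfunctions $\psi_k$ are multiples of $r^{\nu/2}J_{\nu/2}(\sqrt{\zeta_k}\,r)$, and they are complete in $L^2(r^\beta\dd r)$. Since $(z^aJ_a)'=z^aJ_{a-1}$, the numbers $\sqrt{\zeta_1}<\sqrt{\zeta_2}<\cdots$ are the positive zeros of $J_{-\alpha/2}$. In particular $\zeta_1=\mu$.

Let $\psi=\psi_1$, normalized by $\psi\sim r^\nu$ at $0$. Then $\psi'\geq0$, and $\psi$ is comparable to $r^\nu$. The function $\varphi=r^\beta\psi'/\nu$ satisfies
\[
\varphi''-\frac\beta r\varphi'=-\mu\varphi,\qquad\varphi(0)=1,\qquad\varphi(1)=0,\qquad\varphi'<0\ \text{ on }(0,1].
\]

\begin{lemma}\label{lem:decay}
If $m=m_c$, then $|Y|+r|Y_r|\leq C\e^{-\mu t}r^\nu$ for $t\geq1$. Moreover, for some $C_0$ and all $t\geq0$,
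\begin{equation}\label{Mlow}
M\geq A-C_0\e^{-\mu t}r^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Here $E\leq0$, so $\cL(\e^{-\mu t}\psi)=-E\e^{-\mu t}\psi'/r\geq0$. Comparison gives $|Y|\leq C\e^{-\mu t}\psi$, and \eqref{grad} bounds $Y_r$. Thus $|M_t|\leq C\e^{-\mu t}r^{-\alpha}$ for $t\geq1$. Integrate from $t$ to $\infty$, using $M(r,t)\to A$ from the trichotomy. For $t\leq1$, \eqref{Mlow} is trivial once $C_0$ is large.
\end{proof}

\begin{lemma}\label{lem:sub}
There are $\eta>0$ and a function $\uY$, depending only on $N$, with the following properties.
\begin{enumerate}
\item[(a)] $\uY_r(1,t)=0$ and $\uY\geq\e^{-\mu t}(\psi-\e^{-\eta t})$.
\item[(b)] Where $\uY\geq0$ we have $r\geq c\,\e^{-\eta t/\nu}$; moreover $\eta(1+2\alpha/\nu)<\mu$.
\item[(c)] If a solution of any mass satisfies \eqref{Mlow}, then $\cL\uY<0$ on $\{\uY\geq0,\ t\geq t_1\}$, where $t_1$ depends only on $N$ and $C_0$.
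\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$ with $\eta(1+2\alpha/\nu)<\mu$. Let $\chi=r^2-\frac23r^3$ and
\[
\uY=\e^{-\mu t}\Big(\psi+\e^{-\eta t}\big(\Lambda\psi+(\mu+2)\chi-1\big)\Big),
\]
with $\Lambda>0$ to be chosen. Then (a) and (b) hold, and $0\leq\uY_r\leq C\e^{-\mu t}r^{\nu-1}$. We compute
\[
\uY_t-\uY_{rr}-\frac\beta r\uY_r=\e^{-(\mu+\eta)t}\Big[\mu+\eta-\eta\Lambda\psi-(\mu+2)\Big(\chi''+\frac\beta r\chi'+(\mu+\eta)\chi\Big)\Big].
\]
At $r=0$ the bracket equals $\mu+\eta-2\alpha(\mu+2)<-1$. So it is at most $-1$ on $(0,1]$ if $\Lambda$ is large. By \eqref{Mlow} and (b), where $\uY\geq0$,
\[
\cL\uY\leq-\e^{-(\mu+\eta)t}+C\e^{-2\mu t}r^{-2\alpha}\leq-\e^{-(\mu+\eta)t}+C\e^{-(2\mu-2\alpha\eta/\nu)t}.
\]
This is negative for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}(2)]
Let $a_k(t)=\e^{\mu t}\int_0^1Y\psi_kr^\beta\dd r$. Integrate by parts and use Lemma~\ref{lem:decay} together with $|E|\leq C(\e^{-\mu t}r^{-\alpha})^{\nu/2}$. This gives
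\[
|a_k'+(\zeta_k-\mu)a_k|=\e^{\mu t}\Big|\int_0^1EY_r\psi_kr^{\beta-1}\dd r\Big|\leq C_k\int_0^1|E|r^{\nu-1}\dd r\leq C_k\e^{-\nu\mu t/2}.
\]
Hence $a_1$ converges, and $a_k\to0$ for $k\geq2$. The family $\e^{\mu t}Y(\cdot,t)$, $t\geq1$, is bounded and is precompact in $C^1_{\rm loc}((0,1])$. Therefore $\e^{\mu t}Y\to K\psi$ in $C^1_{\rm loc}((0,1])$ for some $K\in\R$.

We claim that $K>0$. By \eqref{Mlow} and Lemma~\ref{lem:sub}(b), $M\to A$ uniformly on $\{\uY\geq0\}$ as $t\to\infty$. So for large $t_1$ we have $Q<c_0$ on $\{\uY\geq0,\ t\geq t_1\}$, and $Y>0$ there by Lemma~\ref{lem:sturm}. The section of this set at $t=t_1$ is compact, so $Y\geq c\uY$ on it. The maximum principle propagates this inequality, and Lemma~\ref{lem:sub}(a) gives $K\geq c$.

Integrating $M_t=Y_r/r$ from $t$ to $\infty$, we get $\e^{\mu t}(A-M)\to K\psi'/(\mu r)$ for each $r>0$. By \eqref{defQ},
\[
\e^{\mu t}Q(r,t)\to\kappa\varphi(r),\qquad\kappa:=\frac{\beta\nu K}{A\mu}.
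\]
By \eqref{ell}, $|Q(r,t)-\ell(t)^\alpha|\leq Cr^2\e^{-\mu t}$ for fixed $r$ and large $t$. Letting $t\to\infty$ and then $r\to0$ gives $\e^{\mu t}\ell(t)^\alpha\to\kappa$. Lemma~\ref{lem:profile} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}(3)]
Here $Q(1,t)=\lambda^{-\alpha}$. Since $\theta\geq0$ and $\varphi'\leq0$, the function $\e^{-\mu t}\varphi$ is a supersolution of \eqref{eqQ}. Comparison from $t=1$ on gives $|Q-\lambda^{-\alpha}|\leq C\e^{-\mu t}\varphi$. In particular $M\geq cr^N$ for $t\geq1$. As $u$ is bounded, so is $\theta$. The gradient estimate at scale $r$ for \eqref{eqQ} then gives $r|Q_r|\leq C\e^{-\mu t}$ for $t\geq2$. The claim follows from
\[
u=A(r^\alpha+Q)^{-N}\big(NQ-(N-1)rQ_r\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}(4)]
All constants in this proof depend only on $N$. Let $W=\int_0^r(\bar m-M)\rho\dd\rho\geq0$. Then $W(0,t)=W_r(1,t)=0$, and by \eqref{eqY} and \eqref{convex},
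\[
W_t=-Y\leq W_{rr}+\frac\beta rW_r-\alpha(\bar m-A).
\]
So $w(t)=\int_0^1W\psi r^\beta\dd r$ satisfies $w\geq0$, $w(0)\leq Cm$ and $w'\leq-\mu w-c(m-m_c)$. Integrating gives the upper bound for $T$.

Now let $u_0$ be constant and $m_c<m\leq2m_c$. Then $Y(r,0)=M(r,0)^\alpha/\alpha\geq cr^{N\alpha}$, so $Y\geq0$ for all times. Comparison with the solution issued from the constant of mass $m_c$ gives \eqref{Mlow} with $C_0=C_0(N)$. Take $t_1$ from Lemma~\ref{lem:sub}, so large that $\e^{-\eta t_1}\leq\psi(\frac12)/2$. Take $r_0\in(0,\frac14)$ with $\uY(\cdot,t_1)\leq0$ on $(0,2r_0]$.

For large $\Lambda$, the function $\e^{-\Lambda t}\sin^2\frac{\pi(r-r_0)}{2(1-r_0)}$ is a subsolution for $\cL$ on $(r_0,1)$, with zero slope at $r=1$. Hence $Y\geq c$ for $r\geq2r_0$ and $t\leq\min\{t_1,T\}$. If $T>t_1$, Lemma~\ref{lem:sub} then gives $Y\geq c\uY$ for $t\geq t_1$. In both cases $Y(\cdot,T)\geq c\,\e^{-\mu T}$ on $[\frac12,1]$.

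On the other hand $A\leq M(\cdot,T)\leq\bar m$, so $Y(r,T)\leq rM_r(r,T)+C(m-m_c)$. Integration over $[\frac12,1]$ gives $\e^{-\mu T}\leq C(m-m_c)$.
\end{proof}

\section{Global boundedness without symmetry}\label{sec:global}

We first prove \eqref{msharp}, and then turn to bounded domains.

\subsection{A Liouville theorem}

Let $p\in[1-\frac2N,1)$ and $\Lambda>0$. We say that $\mathrm H(p,\Lambda)$ holds if
\[
\int_{\R^N}f^2|\nabla\Gamma*g|^{2\beta}\leq\frac4{(N-2)^2}\Big(\frac{\Lambda\|g\|_1}{\omega_N}\Big)^{2\beta}\int_{\R^N}|\nabla f|^2
\]
for all nonnegative $g\in L^1\cap L^\infty(\R^N)$ such that $f:=g^{p/2}\in H^1(\R^N)$.

\begin{lemma}\label{lem:hardy}
$\mathrm H(1-\frac2N,1)$ holds for all $N\geq3$. For each $\Lambda>1/\e$, $\mathrm H(1-\frac2{N\alpha},\Lambda)$ holds for all sufficiently large $N$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $\|g\|_1=\omega_N$. Let $v=\Gamma*g$ and $\sigma=\frac2{N-2}$. Testing $-\Delta v\geq0$ with $f^2/v$, first for $f\in C_c^\infty$ and then by density, gives the classical inequality $\int f^2|\nabla v|^2v^{-2}\leq4\int|\nabla f|^2$. Since $2\beta=\sigma(1-\beta)$, H\"older's inequality yields
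\[
\int f^2|\nabla v|^{2\beta}\leq\Big(4\int|\nabla f|^2\Big)^\beta\Big(\int f^2v^\sigma\Big)^{1-\beta}.
\]
It therefore suffices to prove
\begin{equation}\label{H2}
\int f^2\big((N-2)v\big)^\sigma\leq\Lambda^\sigma\sigma^2\int|\nabla f|^2 .
\end{equation}
Let ${}^*$ denote symmetric decreasing rearrangement. Talenti's theorem \cite{Tal}, applied in large balls, gives $v^*\leq\Gamma*g^*$. By the Hardy--Littlewood and P\'olya--Szeg\H o inequalities, we may thus assume that $g$ is radial and nonincreasing.

Let $M(r)=\int_0^rg\rho^{N-1}\dd\rho\leq1$, and put
\[
y=\log r,\qquad\phi=r^{(N-2)/2}f,\qquad\Psi=(N-2)r^{N-2}v=(N-2)r^{N-2}\int_r^\infty M\rho^{1-N}\dd\rho .
\]
Then $\phi\in H^1(\R)$, $M\leq\Psi\leq1$ and $\Psi-M=\frac\sigma2\Psi_y$. Inequality \eqref{H2} becomes
\begin{equation}\label{H3}
\int_\R\phi^2\Psi^\sigma\dd y\leq\Lambda^\sigma\int_\R(\phi^2+\sigma^2\phi_y^2)\dd y .
\end{equation}
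For $\Lambda=1$ this is obvious.

Now let $p=1-\frac2{N\alpha}$ and $N\geq4$. Note that $\phi^2\dd y=g^pr^{N-3}\dd r$. H\"older's inequality and the bound $g(\rho)\leq NM(\rho)\rho^{-N}$ give, respectively,
\begin{align*}
\int_r^\infty g^p\rho^{N-3}\dd\rho&\leq(1-M(r))^p\Big(\int_r^\infty\rho^{-1-\alpha}\dd\rho\Big)^{1-p}\leq(1-M(r))^pr^{-2/N},\\
\int_0^rg^p\rho^{N-3}\dd\rho&\geq N^{p-1}\int_0^rM^{p-1}\rho^{-2/N}\dd M\geq N^{p-1}M(r)^pr^{-2/N}.
\end{align*}
Normalize $\int\phi^2\dd y=1$, and let $\pi$ be the probability measure $\phi^2\dd y$. For $0<z<1$ we obtain
\[
\pi(M>z)\leq\frac{N^{1-p}(1-z)^p}{z^p+N^{1-p}(1-z)^p}\longrightarrow1-z\qquad\text{as }N\to\infty.
\]
Fix $\eta\in(0,1)$ and let $I_\eta=\int_0^1\log(z+\eta)\dd z$. As $N\to\infty$, uniformly in $g$,
\[
\int(M+\eta)^\sigma\dd\pi=\eta^\sigma+\sigma\int_0^1(z+\eta)^{\sigma-1}\pi(M>z)\dd z\leq1+\sigma(I_\eta+o(1)).
\]
Since $\sigma\leq1$, we have $\Psi^\sigma\leq(M+\eta)^\sigma+\frac\sigma\eta(\Psi-M)$. Moreover,
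\[
\frac\sigma\eta\int(\Psi-M)\dd\pi=-\frac{\sigma^2}{\eta}\int\phi\phi_y\Psi\dd y\leq\frac{\sigma^2}2\int\phi_y^2\dd y+\frac{\sigma^2}{2\eta^2}.
\]
So \eqref{H3} holds for large $N$ whenever $\log\Lambda>I_\eta$. Finally, $I_\eta\to-1$ as $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:liouville}
If $\mathrm H(p,\Lambda)$ holds, then $m_\sharp\geq\frac{\omega_N}\Lambda\big(\frac{N-2}p\big)^{N-1}$.
\end{lemma}

\begin{proof}
Suppose that $u$ is a nonzero ancient solution whose mass $m$ satisfies
\[
\vartheta:=\frac p{N-2}\Big(\frac{\Lambda m}{\omega_N}\Big)^\beta<1 .
\]
Since $u$ and $ub$ are bounded in $L^2(\R^N)$, we have $u\in L^2_{\rm loc}H^1$ and $u_t\in L^2_{\rm loc}H^{-1}$.

Let $F=0$ on $[0,1]$ and $F(z)=z^{p/2}$ for $z\geq2$, with $F$ affine on $[1,2]$. Define $\Phi$ by $\Phi''=(F')^2$ and $\Phi(0)=\Phi'(0)=0$. As $p<1$, we have $\Phi(z)\leq Cz\mathbf 1_{z>1}$. Put
\[
\cK(L,t)=L\int_{\R^N}\Phi\big(u(x,t)/L\big)\dd x\leq C,\qquad L>0 .
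\]
We claim that there is $\eps>0$ such that, for each $L$ and almost every $t$,
\begin{equation}\label{claim}
\cK(L/2,t)\leq4^\eps\cK(L,t)\quad\Longrightarrow\quad\partial_t\cK(L,t)\leq-cL^{2/N}\cK(L,t)^{1-2/N}.
\end{equation}
The constants below depend only on $N,p,m,\vartheta$, so by scaling we may take $L=1$. Write $\cK=\cK(1,t)$, $f=F(u)$, $g=f^{2/p}$ and $V=|\{u>1\}|$. Then
\[
\partial_t\cK=-\|\nabla f\|_2^2+\int uF'(u)\,b\cdot\nabla f,\qquad uF'(u)\leq\frac p2f+4\cdot\mathbf 1_{u>1}.
\]
Since $0\leq u-g\leq\min\{u,2\}$, we have $|b|\leq|\nabla\Gamma*g|^\beta+C$. Sobolev's inequality gives $\|f\|_2\leq CV^{1/N}\|\nabla f\|_2$. Also $\int_{u>1}|\nabla v|\leq CV^{1/N}$, and $2\beta\leq1$, so $\int_{u>1}|b|^2\leq CV^{1-2/N}$. Together with $\mathrm H(p,\Lambda)$ these estimates yield
\begin{equation}\label{drift}
\|uF'(u)b\|_2\leq(\vartheta+CV^{1/N})\|\nabla f\|_2+CV^{\frac12-\frac1N}.
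\end{equation}
The function $\frac12\Phi(2z)-\Phi(z)$ is nonnegative and nondecreasing, and it is positive at $z=1$. So the hypothesis in \eqref{claim} implies $V\leq C\eps\cK$. As $\cK\leq C\int_{u>2}u+CV$, we get $\int_{u>2}u\geq c\cK$ for small $\eps$. Since $p\geq1-\frac2N$, Sobolev's inequality gives
\[
\|\nabla f\|_2^2\geq c\Big(\int_{u>2}u\Big)^{1-2/N}\geq c\cK^{1-2/N}.
\]
For small $\eps$, the right side of \eqref{drift} is therefore at most $\frac{1+\vartheta}2\|\nabla f\|_2$. This proves \eqref{claim}.

Since $\cK(L,t)=0$ for $L\geq\|u\|_\infty$, the number $S=\sup_{L,t}L^\eps\cK(L,t)$ is finite and positive. The hypothesis in \eqref{claim} holds whenever $L^\eps\cK(L,t)\geq2^{-\eps}S$. Choose $(L,t_1)$ for which this last inequality is strict. By \eqref{claim} it persists for all $t<t_1$, and $\cK(L,t)\to\infty$ as $t\to-\infty$. This contradicts $\cK\leq C$.
\end{proof}

\subsection{Interior and boundary estimates}

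Let $u$ be a solution of \eqref{sys} on $[0,T)$, $T\leq\infty$, with mass $m<m_\sharp$. Fix $t_0>0$ with $2t_0<T$.

\begin{lemma}\label{lem:interior}
For $t\geq t_0/2$ we have $u\leq Cd^{-N}$ and $|b|\leq C/d$.
\end{lemma}

\begin{proof}
Let $\rho=\min\{d(x),\sqrt t\}$, and suppose that $\rho^Nu$ is unbounded. Let $(x_k,t_k)$ maximize it over $\overline\Omega\times[0,T_k]$, where $T_k\uparrow T$. Put $\ell_k=u(x_k,t_k)^{-1/N}$, so that $R_k=\rho(x_k,t_k)/\ell_k\to\infty$. The functions
\[
u_k(y,s)=\ell_k^Nu(x_k+\ell_ky,\,t_k+\ell_k^2s)
\]
have mass $m$. They satisfy $u_k(0,0)=1$ and $u_k\leq2^N$ on $B_{R_k/2}\times[-R_k^2/2,0]$. By \eqref{green}, their drifts are uniformly bounded on $B_{R_k/4}\times[-R_k^2/2,0]$. So a subsequence converges locally uniformly to a bounded function $\bar u$ of mass at most $m$, with $\bar u(0,0)=1$.

The rescaled Green functions differ from $\Gamma$ by harmonic functions of size $O(R_k^{2-N})$ on $B_{R_k/2}$. By \eqref{green}, the mass at distance at least $R$ contributes $O(R^{1-N})$ to $\nabla v_k$. Hence $\nabla v_k\to\nabla\Gamma*\bar u$. So $\bar u$ is a nonzero ancient solution, contrary to $m<m_\sharp$.

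This proves the bound for $u$. Splitting the Green integral at $|x-y|=d(x)/2$ gives $|\nabla v|\leq Cd^{1-N}$.
\end{proof}

\begin{lemma}\label{lem:small}
There are $\eps\in(0,\frac12)$ and $\delta_0>0$ such that, for $t\geq t_0$ and $\delta\leq\delta_0$,
\[
\delta\int_{\{d=\delta\}}u(\cdot,t)\dd S\leq\eps m\quad\Longrightarrow\quad|b(\cdot,t)|\leq\frac1{4\delta}\ \text{ on }\{d=\delta\}.
\]
\end{lemma}

\begin{proof}
Otherwise there are $\delta_k\to0$, $t_k\geq t_0$ and $x_k$ with $d(x_k)=\delta_k$ such that
\[
\delta_k|b(x_k,t_k)|>\tfrac14,\qquad\delta_k\int_{\{d=\delta_k\}}u(\cdot,t_k)\dd S\to0 .
\]
Rescale around $(x_k,t_k)$ as before, now with length $\delta_k$. After rotations, the domains converge to $H=\{y_N>-1\}$. By Lemma~\ref{lem:interior}, a subsequence of $u_k$ converges locally uniformly in $H\times(-\infty,0]$. The limit $\bar u\geq0$ solves a linear equation with locally bounded drift, and $\bar u(\cdot,0)=0$ on $\{y_N=0\}$. Harnack's inequality gives $\bar u\equiv0$.

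Let $G_k$ and $d_k$ be the rescaled Green and distance functions, and let $R\geq2$. By \eqref{green}, $|\nabla_yG_k(0,z)|\leq C/R$ unless $|z|\leq R$ and $d_k(z)\geq1/R$. On that remaining set $u_k(\cdot,0)\to0$ uniformly. Thus $\limsup_k|\nabla v_k(0,0)|\leq Cm/R$ for all $R$. This contradicts $|\nabla v_k(0,0)|^\beta>\frac14$.
\end{proof}

\begin{lemma}\label{lem:layer}
For $t\geq t_0$ and $\delta>0$ we have $B(\delta,t):=\int_{\{d<\delta\}}u(\cdot,t)\leq C\delta^\eps$.
\end{lemma}

\begin{proof}
Decrease $\delta_0$ so that $d$ is smooth on $\{d\leq\delta_0\}$ and $|\Delta d|\leq1/(4\delta_0)$ there. For $t>0$ the field $ub$ is H\"older continuous, so $\nabla u$ is continuous in the interior. The no-flux condition gives, for $0<\delta<\delta_0$,
\[
B_\delta=\int_{\{d=\delta\}}u\dd S,\qquad B_t=B_{\delta\delta}-\int_{\{d=\delta\}}u\,(\Delta d+b\cdot\nabla d)\dd S .
\]
Choose $\Lambda$ with $\Lambda\delta_0^\eps>m$ and $B(\delta,t_0)<\Lambda\delta^\eps$ for all $\delta>0$. On compact time intervals $B=O(\delta)$. So if $B$ ever reaches $\Lambda\delta^\eps$, it does so for the first time at some $\delta\in(0,\delta_0)$. At that point $\delta B_\delta=\eps B\leq\eps m$, and Lemma~\ref{lem:small} applies. We obtain the contradiction
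\[
0\leq B_t\leq B_{\delta\delta}+\frac{B_\delta}{2\delta}\leq\Lambda\eps\Big(\eps-\frac12\Big)\delta^{\eps-2}<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonradial}]
Lemmas~\ref{lem:hardy} and~\ref{lem:liouville} with $p=1-\frac2N$ give $m_\sharp\geq\omega_NN^{N-1}$. With $p=1-\frac2{N\alpha}$ they give, for each $\Lambda>1/\e$ and large $N$,
\[
\frac{m_\sharp}{m_c}\geq\frac1\Lambda\Big(1+\frac2{N(N-2)}\Big)^{1-N}\alpha^{1-N}\longrightarrow\frac1{\Lambda\e}.
\]
This proves \eqref{msharp}.

Now let $m<m_\sharp$ and $q=1+\frac\eps{2N}$. By Lemmas~\ref{lem:interior} and~\ref{lem:layer},
\[
\int_\Omega u^q\leq C\int_\Omega u\,d^{-\eps/2}\leq C\qquad\text{for }t\geq t_0 .
\]
Let $S=\max_{\overline\Omega\times[0,T']}u$ with $T'<T$. If $S$ is large, it is attained at a time $t\geq2t_0$. Up to time $T'$ we have $|b|\leq CS^{1/N}$. For $0<h\leq\min\{t_0,1\}$, Duhamel's formula on $(t-h,t)$ and the standard estimates for the Neumann heat semigroup give
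\[
S\leq Ch^{-\frac N{2q}}+Ch^{\frac12}S^{1+\frac1N}.
\]
Taking $h=cS^{-2/N}$ with small $c$, we get $S\leq CS^{1/q}$. So $S$ is bounded independently of $T'$. By the local theory of Section~\ref{sec:local}, a solution exists, and every maximal solution is global and bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} S.~Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{BKLN} P.~Biler, G.~Karch, Ph.~Lauren\c cot and T.~Nadzieja, \emph{The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in a disc}, Topol. Methods Nonlinear Anal. 27 (2006), 133--147.

\bibitem{BC} F.~Buseghin and C.~Collot, \emph{Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller--Segel system}, arXiv:2606.20870.

\bibitem{CGMN} C.~Collot, T.-E.~Ghoul, N.~Masmoudi and V.~T.~Nguyen, \emph{Refined description and stability for singular solutions of the 2D Keller--Segel system}, Comm. Pure Appl. Math. 75 (2022), 1419--1516.

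\bibitem{GW} M.~Gr\"uter and K.-O.~Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982), 303--342.

\bibitem{HV} M.~A.~Herrero and J.~J.~L.~Vel\'azquez, \emph{Singularity patterns in a chemotaxis model}, Math. Ann. 306 (1996), 583--623.

\bibitem{JL} W.~J\"ager and S.~Luckhaus, \emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. 329 (1992), 819--824.

\bibitem{Kap} S.~Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. 16 (1963), 305--330.

\bibitem{KS} N.~I.~Kavallaris and Ph.~Souplet, \emph{Grow-up rate and refined asymptotics for a two-dimensional Patlak--Keller--Segel model in a disk}, SIAM J. Math. Anal. 40 (2009), 1852--1881.

\bibitem{KoS} S.~Kohatsu and T.~Senba, work on self-similar and stationary solutions of flux-limited Keller--Segel systems (2025), as cited in \cite{MWY}.

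\bibitem{Lie} G.~M.~Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MWY} X.~Mao, H.~Wang and J.~Yan, \emph{Mass threshold for global existence in chemotaxis systems with critical flux limitation}, arXiv preprint, July 2025.

\bibitem{Miz} N.~Mizoguchi, \emph{Refined asymptotic behavior of blowup solutions to a simplified chemotaxis system}, Comm. Pure Appl. Math. 75 (2022), 1870--1886.

\bibitem{NT} M.~Negreanu and J.~I.~Tello, \emph{On a parabolic-elliptic system with gradient dependent chemotactic coefficient}, J. Differential Equations 265 (2018), 733--751.

\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner and Ph.~Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations}, Indiana Univ. Math. J. 56 (2007), 879--908.

\bibitem{RS} P.~Rapha\"el and R.~Schweyer, \emph{On the stability of critical chemotactic aggregation}, Math. Ann. 359 (2014), 267--377.

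\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Suz} T.~Suzuki, \emph{Exclusion of boundary blowup for 2D chemotaxis system provided with Dirichlet boundary condition for the Poisson part}, J. Math. Pures Appl. 100 (2013), 347--367.

\bibitem{Tal} G.~Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{Tel} J.~I.~Tello, \emph{Blow up of solutions for a parabolic-elliptic chemotaxis system with gradient dependent chemotactic coefficient}, Comm. Partial Differential Equations 47 (2022), 307--345.

\bibitem{Win} M.~Winkler, \emph{A critical blow-up exponent for flux limitation in a Keller--Segel system}, Indiana Univ. Math. J. 71 (2022), 1437--1465.

\end{thebibliography}

\end{document}
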